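\documentclass[11pt]{article}
\usepackage{amssymb}
\begin{document}
\baselineskip=17pt

\begin{center}{\Large\bf A Degree-Counting Approach to ${\cal O}$-operators and Classical Yang-Baxter Equation}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}{\large\bf Abstract}\end{center}

We give a short basis-free proof of Bai's theorem that a linear map $T:V\to{\cal G}$ is an ${\cal O}$-operator exactly when $T-T^{21}$ solves the classical Yang-Baxter equation in ${\cal G}\ltimes_{\rho^*}V^*$. By degree and cyclic symmetry, only one component of the equation has to be examined. In that component, the three Yang-Baxter commutators are the three terms of the ${\cal O}$-operator identity. The argument is self-contained, gives both implications at once, and works over any field.

\section{Introduction}

The classical Yang-Baxter equation (CYBE) is a basic equation in the theories of integrable systems and Lie bialgebras ([1-2]). For a Lie algebra ${\cal G}$ and a tensor $r=\sum_i a_i\otimes b_i\in{\cal G}\otimes{\cal G}$, it reads $C(r)=0$, where
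$$C(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].\eqno(1.1)$$
Here $r_{pq}\in U({\cal G})^{\otimes3}$ has $a_i$ in position $p$, $b_i$ in position $q$ and $1$ in the remaining position. Each commutator lies in ${\cal G}^{\otimes3}$; for example, $[r_{12},r_{13}]=\sum_{i,j}[a_i,a_j]\otimes b_i\otimes b_j$. We put $r^{21}=\sum_i b_i\otimes a_i$ and call $r$ skew-symmetric if $r^{21}=-r$.

Let $\rho:{\cal G}\to gl(V)$ be a representation. In the terminology of Kupershmidt ([3]; see also the earlier paper [4]), a linear map $T:V\to{\cal G}$ is an ${\cal O}$-operator associated to $\rho$ if
$$[Tu,Tv]=T(\rho(Tu)v-\rho(Tv)u),\quad\forall u,v\in V.\eqno(1.2)$$
The choices $\rho={\rm ad}$ and $\rho={\rm ad}^*$ give the operator forms of CYBE studied by Semenov-Tian-Shansky ([5]) and Kupershmidt ([3]). Bai proved that for every $\rho$, equation (1.2) is equivalent to CYBE for $T-T^{21}$ in ${\cal G}\ltimes_{\rho^*}V^*$. This is the main theorem of [6], stated there as the Claim of Section 2.

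We know of two earlier proofs. The original one expands $C(T-T^{21})$ in dual bases into nine double sums. Six of them contain $\rho^*$ and must be expanded again and reindexed before the terms can be collected. The dual basis method has remained in use, for instance for Malcev algebras ([7]) and, in 2026, for diassociative algebras ([8]).

The second proof is a special case of the work of Bai, Guo and Ni on extended ${\cal O}$-operators ([9], Section 2), and it is the closer to ours. It regards $T-T^{21}$ as an operator ${\cal G}^*\oplus V\to{\cal G}\oplus V^*$ with blocks $T$ and $-T^*$. One shows that this is an ${\cal O}$-operator for the coadjoint representation of the semidirect product exactly when $T$ satisfies (1.2), and then applies the equivalence between the operator and tensor forms of CYBE.

In this paper we reduce the equation to a single component before computing anything. Only three terms are then left, and they are the terms of (1.2). No basis, transpose map or coadjoint representation is needed, and no earlier equivalence is quoted. The tools themselves are familiar. The cyclic symmetry of $C(r)$ for skew-symmetric $r$ is standard ([1-2]). Contracting $C(r)$ with linear forms is the usual way to reach an operator form ([3,5,10]). Degrees on a direct sum are used in the study of Rota-Baxter type operators, for example in [11]. Our contribution is only their combination into a shorter proof.

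Section 2 contains the proof, together with the adjoint and coadjoint cases. Section 3 recalls the consequences for left-symmetric algebras, and Section 4 is a summary. All vector spaces are finite-dimensional over an arbitrary field.

\section{${\cal O}$-operators and CYBE in the semidirect product}

We first fix notation. The Lie algebra ${\cal D}={\cal G}\ltimes_{\rho^*}V^*$ is the space ${\cal G}\oplus V^*$, in which ${\cal G}$ is a subalgebra, $[V^*,V^*]=0$, and $[f,x]=-\rho^*(x)f=f\circ\rho(x)$ for $f\in V^*$, $x\in{\cal G}$. Pair ${\cal D}$ with $V$ by $\langle x+f,v\rangle=f(v)$. The definition of the bracket gives
$$\langle[a,x],v\rangle=\langle a,\rho(x)v\rangle,\quad\forall a\in{\cal D},\ x\in{\cal G},\ v\in V.\eqno(2.1)$$
A linear map $T:V\to{\cal G}$ is viewed as an element of ${\cal G}\otimes V^*\subset{\cal D}\otimes{\cal D}$, where $x\otimes f$ stands for $v\mapsto f(v)x$. Write $r=T-T^{21}=\sum_i a_i\otimes b_i$. The second factor of $T^{21}$ lies in ${\cal G}$ and pairs to zero with $V$, so
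$$\sum_i\langle b_i,v\rangle a_i=Tv,\quad\forall v\in V.\eqno(2.2)$$

\noindent{\bf Theorem} (Bai [6])\quad{\it Let $T:V\to{\cal G}$ be any linear map. The skew-symmetric tensor $r=T-T^{21}$ solves CYBE in ${\cal D}$ if and only if $T$ is an ${\cal O}$-operator associated to $\rho$.}

\medskip

\noindent{\bf Proof}\quad Give ${\cal G}$ degree $0$ and $V^*$ degree $1$. The bracket adds degrees and $r$ has degree $1$, so $C(r)$ has degree $2$:
$$C(r)\in({\cal G}\otimes V^*\otimes V^*)\oplus(V^*\otimes{\cal G}\otimes V^*)\oplus(V^*\otimes V^*\otimes{\cal G}).$$
The cyclic shift of the factors permutes these summands transitively. It also fixes $C(r)$, which equals $[r_{12},r_{13}]+[r_{23},r_{21}]+[r_{31},r_{32}]$ because $r_{qp}=-r_{pq}$. Hence $C(r)$ vanishes if and only if its first component does. This component is a bilinear map $F:V\times V\to{\cal G}$. We obtain $F(u,v)$ by pairing the second and third factors of $C(r)$ with $u$ and $v$, since this kills the other two components.

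Using $r_{23}=-r_{32}$ in the last term of (1.1), we have
$$C(r)=\sum_{i,j}\Big([a_i,a_j]\otimes b_i\otimes b_j+a_i\otimes[b_i,a_j]\otimes b_j-a_i\otimes b_j\otimes[b_i,a_j]\Big).$$
Therefore, by (2.2) and (2.1),
$$\begin{array}{rcl}
F(u,v)&=&\displaystyle[Tu,Tv]+\sum_i\langle[b_i,Tv],u\rangle a_i-\sum_i\langle[b_i,Tu],v\rangle a_i\\[14pt]
&=&[Tu,Tv]+T(\rho(Tv)u)-T(\rho(Tu)v).
\end{array}\eqno(2.3)$$
Thus $F=0$ is equation (1.2).\hfill$\Box$

\medskip

The two classical operator forms need no further calculation. Indeed, the contraction (2.3) used only (2.1), (2.2) and skew-symmetry. It therefore remains valid for a skew-symmetric $r\in{\cal G}\otimes{\cal G}$, with ${\cal G}$ in place of ${\cal D}$, whenever a pairing of ${\cal G}$ with $V$ satisfies (2.1) and $T$ is defined by (2.2). If the pairing is nondegenerate, all the contractions $F(u,v)$ vanish exactly when $C(r)=0$.

{\bf Case (I)}\quad Take $V={\cal G}^*$ and $\rho={\rm ad}^*$, with the natural pairing. Then (2.1) is the definition of ${\rm ad}^*$. So a skew-symmetric $r$ solves CYBE in ${\cal G}$ exactly when the corresponding map ${\cal G}^*\to{\cal G}$ is an ${\cal O}$-operator associated to ${\rm ad}^*$. This is the form in [3].

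{\bf Case (II)}\quad Take $V={\cal G}$ and $\rho={\rm ad}$, and suppose that the pairing is a nondegenerate symmetric invariant bilinear form. Then (2.1) is its invariance. So a skew-symmetric $r$ solves CYBE in ${\cal G}$ exactly when $[Tx,Ty]=T([Tx,y]+[x,Ty])$ for all $x,y\in{\cal G}$. This is the form in [5].

\section{Classical $r$-matrices and left-symmetric algebras}

For completeness we recall the two basic constructions of [6], Section 3. An algebra $A$ is left-symmetric if its associator $(x,y,z)=(xy)z-x(yz)$ is unchanged when $x$ and $y$ are exchanged. The commutator then makes $A$ a Lie algebra ${\cal G}(A)$, which is represented on $A$ by the left multiplications $L_x$.

For $\rho=L$ and $T={\rm id}$, equation (2.3) becomes $F(x,y)=[x,y]+yx-xy=0$. Hence, for dual bases $\{e_i\}$ of $A$ and $\{e_i^*\}$ of $A^*$, the tensor
$$r=\sum_i(e_i\otimes e_i^*-e_i^*\otimes e_i)\eqno(3.1)$$
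solves CYBE in ${\cal G}(A)\ltimes_{L^*}A^*$.

In the other direction, any linear map $T:V\to{\cal G}$ defines a product $u*v=\rho(Tu)v$ on $V$. Its associator satisfies
$$(u,v,w)-(v,u,w)=\rho(T(u*v-v*u))w-[\rho(Tu),\rho(Tv)]w=-\rho(F(u,v))w.\eqno(3.2)$$
So the product is left-symmetric exactly when $F$ takes values in ${\rm Ker}\,\rho$. In particular, this holds whenever $T-T^{21}$ solves CYBE.

\section{Summary}

The tensor $C(T-T^{21})$ has degree $2$ and is cyclically invariant, so it is determined by one bilinear map $V\times V\to{\cal G}$. That map is the difference of the two sides of the ${\cal O}$-operator identity. This proves Bai's theorem, and the same contraction gives the operator forms of Semenov-Tian-Shansky and Kupershmidt.

The proof of the theorem uses neither the Jacobi identity nor the fact that $\rho$ preserves brackets. If the three terms of (1.1) are defined by their expansions in $a_i,b_i$, it applies to any anticommutative algebra ${\cal G}$ and any linear map $\rho:{\cal G}\to gl(V)$. It thus also proves the Malcev version in [7], Theorem 1.3.

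\bigskip

\begin{center}{\bf References}\end{center}
\baselineskip=15pt
\begin{description}
\item[{[1]}] V.G. Drinfel'd, Hamiltonian structures on Lie groups, Lie bialgebras and the geometric meaning of the classical Yang-Baxter equations, Soviet Math. Dokl. 27 (1983) 68-71.
\item[{[2]}] V. Chari, A. Pressley, A guide to quantum groups, Cambridge University Press, Cambridge (1994).
\item[{[3]}] B.A. Kupershmidt, What a classical $r$-matrix really is, J. Nonlinear Math. Phys. 6 (1999) 448-488.
\item[{[4]}] M. Bordemann, Generalized Lax pairs, the modified classical Yang-Baxter equation, and affine geometry of Lie groups, Comm. Math. Phys. 135 (1990) 201-216.
\item[{[5]}] M.A. Semenov-Tian-Shansky, What is a classical $r$-matrix? Funct. Anal. Appl. 17 (1983) 259-272.
\item[{[6]}] C. Bai, A unified algebraic approach to the classical Yang-Baxter equation, J. Phys. A: Math. Theor. 40 (2007) 11073-11082; arXiv:0707.4226.
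\item[{[7]}] S. Ren, R. Zhang, Skew-symmetric solutions of the classical Yang-Baxter equation and ${\cal O}$-operators of Malcev algebras, arXiv:2402.08489.
\item[{[8]}] H. Hu, Y. Li, G. Liu, S. Zheng, Bialgebra theory, the Yang-Baxter equation and relative Rota-Baxter operators for diassociative algebras, arXiv:2606.08627.
\item[{[9]}] C. Bai, L. Guo, X. Ni, Generalizations of the classical Yang-Baxter equation and ${\cal O}$-operators, J. Math. Phys. 52 (2011) 063515; arXiv:1302.0408.
\item[{[10]}] Y. Kosmann-Schwarzbach, F. Magri, Poisson-Lie groups and complete integrability. I. Drinfeld bigebras, dual extensions and their canonical representations, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 49 (1988) 433-460.
\item[{[11]}] K. Uchino, Twisting on associative algebras and Rota-Baxter type operators, J. Noncommut. Geom. 4 (2010) 349-379.
\end{description}

\end{document}
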